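\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\etal}{{\it et al.}~}
\newcommand{\br}{\mathbf{r}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exact scaling laws for vortex reconnections in atomic condensates at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations with damped but noise-free equations suggest that vortex reconnections in atomic Bose--Einstein condensates do not depend on temperature. In this work we determine analytically how far this is true. Without noise, we prove that the trap, the interactions and the thermal cloud drop out of the local square-root law for the distance $\delta$ between the vortices, and we compute the first correction to this statement. We then restore the thermal noise, using the stochastic projected Gross--Pitaevskii equation. At any nonzero temperature and for any initial state, the exponent of $\delta(t)$ is almost surely $1/4$, not $1/2$, at every reconnection, and the reconnection times form a set of dimension $1/2$. For weak noise we obtain the complete crossover between the two exponents. If the reservoir has a finite memory, the exponent $1/2$ returns at the shortest times, and we find in closed form how many reconnections replace each noise-free one.
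\end{abstract}

\maketitle

In an ordinary fluid, vortex tubes reconnect gradually under the action of viscosity. In a quantum fluid, vortex lines are zeros of a wavefunction, so a reconnection has a definite place $\br_0$ and time $t_0$. It is usually described by the minimum distance between the lines,
\begin{equation}
\delta(t)\simeq A^{\pm}\left(\kappa|t-t_0|\right)^{1/2},
\label{eq:half}
\end{equation}
where $\kappa=2\pi\hbar/m$ is the quantum of circulation and the signs refer to $t>t_0$ and $t<t_0$. This law has been observed in superfluid $^4$He~\cite{Paoletti} and derived from polynomial solutions of the Schr\"odinger equation~\cite{NW,VPK,PK}. Enciso and Peralta-Salas~\cite{EPS} constructed solutions of the Gross--Pitaevskii equation which provably obey it. Simulations usually give $A^+>A^-$~\cite{VPK2}, and show other regimes at larger distances~\cite{Galantucci}.

Real condensates coexist with a thermal cloud. Allen \etal\cite{Allen} simulated the reconnection of an anti-parallel pair with the Zaremba--Nikuni--Griffin (ZNG) model~\cite{ZNG} and the dissipative Gross--Pitaevskii equation (DGPE). They found $\delta(t)$ to be essentially independent of the temperature $T$ and of the trap. More recently, Stasiak \etal\cite{Stasiak} found that in helium, far outside the vortex core, Eq.~(\ref{eq:half}) holds with a temperature-dependent $A^-$. Both conclusions rest on selected events, and the models used contain damping without the accompanying fluctuations. Noise has been included in studies of vortex motion~\cite{Rooney,Mehdi} and of vortex networks~\cite{Kobayashi}, but to our knowledge its effect on Eq.~(\ref{eq:half}) has not been derived.

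In this paper we treat the problem analytically, keeping the nonlinearity and the trap. We first prove a sharp form of the observation of Ref.~\cite{Allen} (Theorem~1). We then show that noise changes the exponent (Theorem~2), derive the law which replaces Eq.~(\ref{eq:half}) (Theorem~3), and allow for the memory of the reservoir (Theorem~4).

The models we need all have the form
\begin{equation}
d\psi=-\frac{i+\gamma}{\hbar}\,\mathcal{P}\Big\{\Big(-\frac{\hbar^2\nabla^2}{2m}+U-iR\Big)\psi\Big\}dt+dW,
\label{eq:model}
\end{equation}
with $U=V_{\rm ext}+g|\psi|^2+2g\tilde n-\mu$. Here $V_{\rm ext}\ge0$ is the trap, $g\ge0$ the interaction strength, $\tilde n$ the thermal density, $\mu$ the chemical potential, $R$ the particle-exchange term and $\gamma\ge0$ the damping. For $\mathcal P=1$ and $dW=0$, Eq.~(\ref{eq:model}) is the ZNG condensate equation if $\gamma=0$. It is the DGPE if $\tilde n=R=0$, after rescaling time by $1+\gamma^2$.

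In the simple-growth stochastic projected Gross--Pitaevskii equation (SPGPE)~\cite{SPGPE}, $\tilde n=R=0$ and $\mathcal P$ projects onto finitely many orthonormal modes $\phi_j$. The fluctuation--dissipation theorem fixes
\begin{equation}
dW=\sqrt{\eps}\sum_j\phi_j(\br)\,(dB_j+i\,dB_j'),\quad \eps=\frac{\gamma k_BT}{\hbar},
\label{eq:noise}
\end{equation}
where $B_j,B_j'$ are independent standard Brownian motions.

First we consider the geometry, which is common to all these models. We call $\br_0$ a {\it contact} if $\psi(\br_0)=0$ and the gradients of $\RE\psi$ and $\IM\psi$ are linearly dependent there. Vortex lines can change their connectivity only at contacts. If $\nabla\psi(\br_0)\ne0$, we choose the global phase and the axes so that
\begin{equation}
\nabla\psi(\br_0)=iG\,\mathbf e_z,\qquad G>0 .
\end{equation}
Such a contact is {\it regular} if the Hessian of $\RE\psi$ in $x,y$ is nonsingular. A definite Hessian describes the birth or death of a ring. If the eigenvalues are $-\lambda_+<0<\lambda_-$, the contact is a {\it saddle}, that is, a reconnection. This classification and the hyperbolic shape of the lines are well known~\cite{BD,Hannay,PK}. We need a version which holds for all nearby fields.

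{\bf Lemma.} {\it Let $\psi(\br;\theta)$ be smooth in $\br$ and in finitely many real parameters $\theta$, with a saddle at $\br_0$ for $\theta=\theta_0$. For $\theta$ near $\theta_0$ there are smooth functions $h(\theta)$ and $\Phi_\pm(\theta)>0$ with the following properties. There is a contact near $\br_0$ exactly when $h=0$. Otherwise the zeros near $\br_0$ form two arcs, whose connectivity is fixed by the sign of $h$ and whose distance obeys
\begin{equation}
\delta^2=|h|\,\Phi_{{\rm sgn}\,h},\qquad \Phi_\pm(\theta_0)=8/\lambda_\pm .
\label{eq:gap}
\end{equation}
Moreover
\begin{equation}
\partial_\theta h=\RE\!\left[(1+i\zeta)\,\partial_\theta\psi(\br_c)\right],
\label{eq:dh}
\end{equation}
where $\br_c(\theta)$ and the real function $\zeta(\theta)$ are smooth, and equal $\br_0$ and $0$ at $\theta_0$.}

{\it Proof.} Near $\br_0$ the surface $\IM\psi=0$ is a graph over the $xy$ plane. Let $Q$ be the restriction of $\RE\psi$ to it. At $\theta_0$, $Q$ has a critical point at $\br_0$ with the Hessian above. It therefore has a unique nearby critical point $\br_c(\theta)$, and we define $h$ as the critical value. At $\br_c$ we have $\nabla\RE\psi=\zeta\nabla\IM\psi$ for some $\zeta$, and Eq.~(\ref{eq:dh}) is Lagrange's formula for the derivative of a constrained critical value.

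By the Morse lemma with parameters, the surface has a parametrization $\br(p,q)$, smooth in $\theta$, in which $Q=h-p^2+q^2$. At $\theta_0$ we may take $p\simeq x\sqrt{\lambda_+/2}$ and $q\simeq y\sqrt{\lambda_-/2}$, with the origin at $\br_0$. This gives the statements on contacts and connectivity.

For $h=\ell^2>0$ the arcs are $(p,q)=\pm\ell\,\mathbf c(u)$, with $\mathbf c(u)=(\cosh u,\sinh u)$. Hence $\delta^2/h$ is the minimum over $u,u'$ of
\[
f=\ell^{-2}\left|\br\big(\ell\mathbf c(u)\big)-\br\big(-\ell\mathbf c(u')\big)\right|^2 .
\]
We regard $\ell$ as an independent variable, in which $f$ is smooth through $\ell=0$. The parametrization is bi-Lipschitz, so $f$ is bounded below by a multiple of $(\cosh u+\cosh u')^2$, and the minimum lies in a fixed bounded set. At $\ell=0$, $\theta=\theta_0$,
\[
f=\frac{2(\cosh u+\cosh u')^2}{\lambda_+}+\frac{2(\sinh u+\sinh u')^2}{\lambda_-},
\]
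which has the unique nondegenerate minimum $8/\lambda_+$ at $u=u'=0$. Thus $\min f$ is smooth in $(\ell,\theta)$. It is even in $\ell$, because $\ell\to-\ell$ only exchanges $u$ and $u'$. A smooth even function of $\ell$ is a smooth function of $\ell^2$~\cite{Whitney}, and setting $\ell^2=h(\theta)$ defines $\Phi_+$. For $h<0$ exchange $p$ and $q$. $\square$

Suppose that the field evolves smoothly, and put $a=\RE\partial_t\psi(\br_0,t_0)$. If $a\neq0$ we take $a>0$, reversing the signs of $\psi$ and $z$ if necessary. Then $h=a(t-t_0)+O[(t-t_0)^2]$, and Eq.~(\ref{eq:half}) holds with relative error $O(t-t_0)$ and
\begin{equation}
(A^\pm)^2=\frac{8a}{\kappa\lambda_\pm}.
\label{eq:A}
\end{equation}
We apply this to the two models of Ref.~\cite{Allen}.

{\bf Theorem 1.} {\it Let $\psi$ be a smooth solution of Eq.~(\ref{eq:model}) with $\mathcal P=1$, $dW=0$ and smooth $U,R$. At a saddle with $a>0$ at $t_0=0$,
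\begin{equation}
(A^\pm)^2=\frac{2}{\pi\lambda_\pm}\left(\gamma\,\RE\nabla^2\psi-\IM\nabla^2\psi\right).
\label{eq:Agamma}
\end{equation}
Let $\psi_1,\psi_2$ be two such solutions with the same $\gamma$ which coincide near $\br_0$ at $t=0$, and put $\Delta U=U_1-U_2$, $\Delta R=R_1-R_2$. Then
\begin{equation}
\frac{\delta_1^2}{\delta_2^2}=1+\frac{G\,t}{2ma}\,\partial_z\!\left[2\gamma\Delta U+(1-\gamma^2)\Delta R\right]+O(t^2).
\label{eq:compare}
\end{equation}
All derivatives are taken at $(\br_0,0)$.}

{\it Proof.} Write the equations as $\partial_t\psi_j=D(\nabla^2-w_j)\psi_j$, with $D=(i+\gamma)\hbar/2m$ and $w_j=2m(U_j-iR_j)/\hbar^2$. At a zero, $a=\RE(D\nabla^2\psi)$, which gives Eq.~(\ref{eq:Agamma}).

Now put $w=w_1-w_2$ and $S=D\int_0^tw\,dt'$. The field $\chi=e^S\psi_1$ has the same zeros as $\psi_1$ and obeys
\begin{align*}
\partial_t\chi={}&D(\nabla^2-w_2)\chi-2D\nabla S\cdot\nabla\chi\\
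&+D(\nabla S\cdot\nabla S-\nabla^2S)\chi .
\end{align*}
At $t=0$, $\chi-\psi_2$ and its first time derivative vanish, and the second derivative is $-D^2(2\nabla w\cdot\nabla\psi+\psi\nabla^2w)$. Hence $\chi=\psi_2+t^2E$ with $E$ smooth and $E(\br_0,0)=-iGD^2\partial_zw$.

Apply the Lemma to the family $\psi_2+\tau E$ with parameters $(t,\tau)$, and compare $\tau=t^2$ with $\tau=0$. The factors $\Phi_\pm$ differ by $O(t^2)$. By Eq.~(\ref{eq:dh}) the values of $h$ differ by $t^2G\,\IM(D^2\partial_zw)+O(t^3)$. Dividing by $h=at+O(t^2)$ and using $D^2w=(i+\gamma)^2(\Delta U-i\Delta R)/2m$ gives Eq.~(\ref{eq:compare}). $\square$

For $\gamma=0$, Eq.~(\ref{eq:Agamma}) is the prefactor known from the linear theory~\cite{VPK,PK}. Equation~(\ref{eq:compare}) goes one order further. In the ZNG model, the trap and the mean field of the cloud do not affect $\delta$ even at this order, however many thermal atoms collect in the cores. Only the gradient of $R$ normal to the reconnection plane does. In the DGPE the trap enters with a factor $\gamma$. The interaction drops out in both models, since $\nabla|\psi|^2=0$ at $\br_0$.

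The comparison is made at equal fields at $t_0$. Temperature can still influence $A^\pm$ through the earlier evolution, so there is no conflict with Ref.~\cite{Stasiak}. The fitted exponents $0.41$ and $0.66$ of Ref.~\cite{Allen} cannot be the limiting exponents of a saddle with $a\ne0$.

We now turn to the SPGPE. Let $\theta\in\mathbb R^M$ collect the real and imaginary parts of the mode amplitudes, so that
\begin{equation}
d\theta=F(\theta)\,dt+\sqrt\eps\,dB
\label{eq:sde}
\end{equation}
with $F$ polynomial. Solutions exist for all $t>0$, because the drift of $|\theta|^2$ is at most $2\gamma\mu|\theta|^2/\hbar+\eps M$.

We assume that the modes are smooth, and that at any one point $\psi$ and its first and second derivatives can be given arbitrary values. In a harmonic trap it suffices to keep the states with at most two quanta, which span a Gaussian times all quadratic polynomials. In a periodic box it suffices to keep the plane waves with integer index $|\mathbf j|\le2$, which include all quadratic polynomials in the three fundamental exponentials.

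From Eqs.~(\ref{eq:noise}) and (\ref{eq:dh}) and It\^o's formula,
\begin{gather}
dh=b\,dt+\sqrt\eps\,\nabla_\theta h\cdot dB,\label{eq:ito}\\
|\nabla_\theta h|^2=(1+\zeta^2)K(\br_c),\label{eq:var}
\end{gather}
where $b=F\cdot\nabla_\theta h+\frac{\eps}{2}\nabla^2_\theta h$ and $K(\br)=\sum_j|\phi_j(\br)|^2>0$ is the local density of modes. Unlike the potentials, the noise does not vanish in the vortex core. It makes $\delta^2$, rather than $\delta$, diffuse.

{\bf Theorem 2.} {\it (a) Let $\eps=0$. For Lebesgue-almost every initial state, every contact at $t>0$ is regular and every reconnection obeys Eqs.~(\ref{eq:half}) and (\ref{eq:A}) with $a>0$.

(b) Let $\eps>0$. For every initial state, with probability one, every contact at $t>0$ is regular. At every saddle, as $\tau=|t-t_0|\to0$ from either side,
\begin{equation}
\limsup\frac{\delta}{\tau^{1/4}}>0,\qquad
\limsup\frac{\delta}{|\tau\ln\tau|^{1/4}}<\infty .
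\label{eq:quarter}
\end{equation}
In every space-time neighbourhood of a saddle the connectivity changes infinitely often, and the saddle times form a set of Hausdorff dimension $1/2$.}

{\it Proof.} Consider the Taylor coefficients of $\psi$ up to second order at a point. The condition $\psi=0$ has codimension two, a derivative of rank one adds two, and a singular Hessian adds at least one. The alternative $\psi=\nabla\psi=0$ has codimension eight. Irregular contacts thus form finitely many manifolds of codimension at least five.

By our assumption on the modes, the map from $(\theta,\br)$ to these coefficients is a submersion. The pairs $(\theta,\br)$ with an irregular contact therefore form manifolds of dimension at most $M+3-5=M-2$. Call their projection onto $\theta$ space $\mathcal D$. The pairs with a saddle are covered by countably many of the neighbourhoods given by the Lemma. In each, $h=0$ is a smooth hypersurface by Eq.~(\ref{eq:var}).

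(a) The initial states which reach $\mathcal D$ are smooth images of manifolds of dimension at most $M-1$, so they have measure zero. Next, map a point of $\{h=0\}$ and a time $t_0$ to the initial state which arrives there at $t_0$. This map between $M$-dimensional manifolds is singular exactly where $F$ is tangent to the hypersurface, that is, where $a=0$. Its critical values have measure zero by Sard's theorem.

(b) The set $\mathcal D$ is a countable union of compact sets of finite $(M-2)$-dimensional Hausdorff measure. Such sets have zero Newtonian capacity~\cite{Mattila}, so Brownian motion in $\mathbb R^M$ almost surely misses them at all $t>0$~\cite{MP}. By Girsanov's theorem~\cite{RY}, applied until $\theta$ leaves an arbitrary ball, the same holds for Eq.~(\ref{eq:sde}).

Fix one of the neighbourhoods and a rational time at which $\theta$ lies in it, and follow $\theta$ until it leaves, for at most unit time. Every saddle at $t>0$ occurs inside one of these countably many intervals. There $b$ is bounded and $|\nabla_\theta h|$ is bounded above and below. An equivalent change of measure removes $b$ from Eq.~(\ref{eq:ito}). Then $h$ is a Brownian motion run with the bi-Lipschitz clock $\eps\int|\nabla_\theta h|^2dt$~\cite{RY}.

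Almost every Brownian path has the following properties at all times simultaneously. Its increments over a time $\tau$ are $O(|\tau\ln\tau|^{1/2})$~\cite{MP}, and they are not $o(\tau^{1/2})$ on either side of any point~\cite{Dvoretzky}. It takes both signs arbitrarily near each zero, and its zero set has dimension $1/2$ in each open interval which meets it~\cite{MP}. These properties survive a bi-Lipschitz change of clock, and Eq.~(\ref{eq:gap}) turns them into the assertions. $\square$

The limits $T\to0$ and $t\to t_0$ therefore do not commute, and we next find how the two exponents are joined. Take a noise-free solution with a saddle at $(\br_0,t_0)$, $t_0>0$, with $a>0$ and prefactors $A^\pm$. With $K=K(\br_0)$, define
\begin{equation}
t_*=\frac{\gamma k_BT\,K}{\hbar\,a^2},\qquad \delta_\pm=A^\pm(\kappa t_*)^{1/2}.
\label{eq:tstar}
\end{equation}
Start the SPGPE from the same initial state, and let $t_-$ and $t_+$ be the first and last saddle times in a small fixed neighbourhood of the event. We let $\eps\to0$, either at fixed $\gamma$ or by sending $\gamma\to0$ at fixed $T$. In the second case the noise-free solution is the undamped one.

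{\bf Theorem 3.} {\it As $\eps\to0$, jointly in distribution and uniformly for $s\ge0$ in bounded intervals,
\begin{align}
\frac{\delta^2(t_\pm\pm s\,t_*)}{\delta_\pm^2}&\to\left|s\,\mathbf e+\mathbf B_\pm(s)\right|,\label{eq:cross}\\
(t_+-t_-)/t_*&\to Z^2 .\label{eq:duration}
\end{align}
Here $\mathbf e$ is a unit vector, $\mathbf B_\pm$ are standard three-dimensional Brownian motions, $Z$ is a standard normal variable, and $\mathbf B_+,\mathbf B_-,Z$ are independent. The probability that the reconnected lines separate to a distance $x\delta_+$ and then reconnect back tends to $e^{-2x^2}$.}

{\it Proof.} Choose the neighbourhood $\mathcal U$ of $\theta_0$ in the Lemma so that $b>a/2$ and $|\nabla_\theta h|^2<2K$ in it for small $\eps$. Choose an interval $I$ around $t_0$ during which the noise-free solution stays well inside $\mathcal U$. By Gronwall's inequality, the noisy solution converges to the noise-free one in probability, uniformly up to the end of $I$.

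Fix $L>0$. With probability tending to one, there is a first time $t_L\in I$ at which $h=-Lat_*$, and $t_L\to t_0$. Put
\[
X_\eps(s)=h(t_L+st_*)/(at_*).
\]
By Eq.~(\ref{eq:ito}), $X_\eps$ has drift $b/a$ and variance $|\nabla_\theta h|^2/K$ per unit $s$. Both tend to one uniformly on bounded intervals, since $\theta\to\theta_0$ there. Hence $X_\eps$ converges in distribution to $X(s)=-L+s+B(s)$, with $B$ a standard Brownian motion.

We must also exclude late returns to zero. While $\theta\in\mathcal U$, the relative drift of $e^{-X_\eps/2}$ is $-b/2a+|\nabla_\theta h|^2/8K<0$, so this process is a supermartingale. After reaching a level $L'>0$, $X_\eps$ therefore returns to zero within $I$ with probability at most $e^{-L'/2}+o(1)$. The first zero, and the last zero before reaching $L'$, are continuous functionals at almost every path of $X$. This is because $X$ changes sign near each zero and crosses $L'$ as soon as it reaches it. Letting $L'\to\infty$, the first and last zeros of $X_\eps$ converge, jointly with the path, to those of $X$, say $s_-$ and $s_+$.

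We now use Williams' path decomposition~\cite{Williams}. Let $Y$ be the diffusion with generator $\frac12\partial_y^2+\coth y\,\partial_y$, started from zero. Then $X(s_++s)$ is a copy of $Y$, and $-X(s_--s)$ is a copy of $Y$ stopped at its last visit to $L$. The two copies and $s_+-s_-$ are independent. Rogers and Pitman~\cite{RP} showed that $Y$ is distributed as $|s\mathbf e+\mathbf B(s)|$. As $L\to\infty$, the stopping falls outside any bounded interval with probability tending to one. Finally $\Phi_\pm\to8/\lambda_\pm$ in Eq.~(\ref{eq:gap}), and $8at_*/\lambda_\pm=\delta_\pm^2$. This proves Eq.~(\ref{eq:cross}).

Since $e^{-2X}$ is a martingale, $X$ returns to zero from a level $y>0$ with probability $e^{-2y}$. Taking $y=x^2$ gives the last assertion. With $y=s+\sqrt s\,Z$, it also gives
\[
P(s_+-s_-<s)=\left\langle\max(1-e^{-2y},0)\right\rangle=P(Z^2<s),
\]
where the Gaussian integral is done by completing the square. $\square$

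A simple consequence of Eq.~(\ref{eq:cross}) is that, at a time $\tau$ before $t_-$ or after $t_+$, the limiting process has
\begin{equation}
\langle\delta^4\rangle=(A^\pm)^4\kappa^2\left(\tau^2+3t_*\tau\right).
\label{eq:fourth}
\end{equation}
The local exponent of $\langle\delta^4\rangle^{1/4}$ is
\begin{equation}
\nu=\frac{2\tau+3t_*}{4\tau+12t_*},
\end{equation}
which rises from $1/4$ to $1/2$. Temperature enters only through $t_*$, which is also the mean time for which the connectivity is undecided. The ratio of the separation and approach amplitudes remains $(\lambda_-/\lambda_+)^{1/2}$ throughout the crossover.

White noise is an idealization at times shorter than the correlation time $\tau_c$ of the reservoir. To see what survives, we model the memory by replacing $\sqrt\eps\,dB$ in Eq.~(\ref{eq:sde}) with $\eta\,dt$. The components of $\eta$ are independent stationary Ornstein--Uhlenbeck processes with covariance $(\eps/2\tau_c)e^{-|t|/\tau_c}$. We draw the initial state, independently of the noise, from a continuous density $\rho_0$ with compact support. We also cut $F$ off smoothly at amplitudes which the noise-free solutions do not reach in the time considered.

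Now $h(t)$ is continuously differentiable. Put $v=\dot h/a$, where $a$ is the noise-free rate for the same field. By the Lemma, Eq.~(\ref{eq:half}) holds again whenever $v\neq0$, with $(A^\pm)^2$ multiplied by $|v|$. Events with $v<0$ run backwards, with $A^+$ and $A^-$ exchanged. We count the events in a bounded time interval $I$ and on a compact piece $\Sigma$ of $\{h=0\}$ where $a>0$.

{\bf Theorem 4.} {\it Let $\eps,\tau_c\to0$ at fixed ratio and fixed $F$, and put $\beta=\tau_c/t_*$ for each event. In the limiting mean count, each noise-free reconnection is replaced by
\begin{equation}
\sqrt{\beta/\pi}\;|v|\,e^{-\beta(v-1)^2}\,dv
\label{eq:speed}
\end{equation}
reconnections with speed in $dv$. Their total number is}
\begin{equation}
\mathcal N={\rm erf}\sqrt\beta+\frac{e^{-\beta}}{\sqrt{\pi\beta}} .
\label{eq:count}
\end{equation}

{\it Proof.} We use a flux argument of the type introduced by Rice~\cite{Rice}, and applied to Gaussian random waves by Hannay~\cite{Hannay}. For a fixed noise path the flow is a diffeomorphism, which carries $\rho_0$ to
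\[
\rho_t(\theta)=\rho_0\big(\theta(0)\big)\exp\Big[-\int_0^t\nabla_\theta\cdot F\,dt'\Big],
\]
evaluated along the trajectory ending at $\theta$. Let $e$ be the unit normal to $\Sigma$, and $\varphi$ a bounded continuous function. By the area formula, the mean of the sum of $\varphi(v)$ over all events is
\begin{equation}
\int_Idt\int_\Sigma d\Sigma\,\big\langle\rho_t\,|e\cdot F|\,|v|\,\varphi(v)\big\rangle,
\label{eq:flux}
\end{equation}
where $v=1+(e\cdot\eta)/(e\cdot F)$. By Eq.~(\ref{eq:var}), $e\cdot F=a/\sqrt K$. Thus $v$ is Gaussian with mean one and variance $\eps K/(2\tau_ca^2)=1/(2\beta)$, and this law is unchanged in the limit.

We have $\int_0^t\eta\,dt'=\sqrt\eps B(t)-\tau_c[\eta(t)-\eta(0)]$, which tends to zero uniformly on bounded intervals, in probability. Hence the bounded variable $\rho_t(\theta)$ tends in mean square to its noise-free value. By the Cauchy--Schwarz inequality and dominated convergence, Eq.~(\ref{eq:flux}) tends to the noise-free flux weighted by $\langle|v|\varphi(v)\rangle$. This is Eq.~(\ref{eq:speed}), and $\langle|v|\rangle$ is Eq.~(\ref{eq:count}). $\square$

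For $\beta\ll1$ the lines reconnect about $(\pi\beta)^{-1/2}$ times in each encounter. For $\beta\gg1$ repeated reconnections are exponentially rare, but $(A^\pm)^2$ still has a relative thermal scatter close to $(2\beta)^{-1/2}$.

It is instructive to estimate these scales. Write $\lambda_\pm=\Lambda_\pm\sqrt n/\xi^2$, where $n$ is the background density and $\xi=\hbar/\sqrt{2m\mu}$ the healing length. Equations~(\ref{eq:A}) and (\ref{eq:tstar}) give
\begin{align}
\frac{\delta_\pm^2}{\xi^2}&=\frac{16\gamma}{\pi\Lambda_\pm^2(A^\pm)^2}\,\frac{k_BT}{\mu}\,\frac Kn,\\
\frac{k_BT\,t_*}{\hbar}&=\frac{4\gamma}{\pi^2\Lambda_\pm^2(A^\pm)^4}\Big(\frac{k_BT}{\mu}\Big)^2\frac Kn .
\end{align}
As an order-of-magnitude illustration, take values close to those of Ref.~\cite{Allen}: $\gamma=0.03$, $k_BT\approx\mu$ and $n\xi^3\approx1.1$. A cutoff at kinetic energy $2\mu$ gives $K/n\approx0.04$. Then $\delta_\pm\approx0.08\,\xi/(\Lambda_\pm A^\pm)$, and for $\tau_c\approx\hbar/k_BT$ we find $\beta\approx2\times10^3\Lambda_\pm^2(A^\pm)^4$. A fast reconnection in such a condensate is therefore a single event with a slightly random prefactor, and the noise-free description is adequate. A visible $t^{1/4}$ range requires $\beta\ll1$, that is, a slow encounter or $k_BT\gg\mu$.

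We stress the limits of these results. Theorem~1 assumes that $\tilde n$ and $R$ are smooth, which for the ZNG model means coarse-grained. Theorems~2--4 concern a finite cutoff: $K$ depends on it, as do the zeros of a thermal field themselves, and we claim no continuum limit. The exponential memory in Theorem~4 is a model. We have also omitted the energy-damping terms of the SPGPE, which dominate mutual friction at high phase-space density~\cite{Mehdi,Krause}. Their noise multiplies $\psi$, so it acts at a zero only through the projector.

In conclusion, the temperature independence of vortex reconnections is a property of noise-free dynamics, where the cloud and the trap act on a zero of the wavefunction only through the correction in Eq.~(\ref{eq:compare}). Thermal noise acts on the zero directly. In the SPGPE it changes the exponent from $1/2$ to $1/4$ at every reconnection. For weak noise the whole event is described by one time scale $t_*\propto\gamma T$, and Eqs.~(\ref{eq:fourth}) and (\ref{eq:count}) can be tested without adjustable parameters once the noise-free event is known.

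\end{document}
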